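\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\usepackage{titlesec}
\titleformat{\section}[block]{\Large\bfseries\filcenter}{\thesection}{1em}{}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\Sph}{\mathbb S}
\newcommand{\Cl}{\mathcal C}
\newcommand{\eps}{\varepsilon}

\title{\textbf{A short construction of nonconstant weakly harmonic maps
with constant trace}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give an elementary proof of Ziener's theorem that constant boundary data
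on a three-dimensional ball admit a nonconstant weakly harmonic extension
into the two-sphere. A dihedral symmetry of large order takes the place of
both the degree theory and the exact energy computation in the original proof.
\end{abstract}

\section{Preliminaries}

Let $B_s\subset\R^3$ be the open ball of radius $s$ about the origin, and let
$e_3=(0,0,1)$. We write $E_\Omega(v)=\int_\Omega|\nabla v|^2$ for the
Dirichlet energy of $v\in H^1(\Omega;\R^3)$ and abbreviate $E=E_{B_2}$. The
maps with $|v|=1$ almost everywhere form the set $H^1(\Omega;\Sph^2)$. An
element $u$ of this set is called weakly harmonic when
\begin{equation}\label{eq:harmonic}
\int_\Omega\bigl(\nabla u\cdot\nabla\phi-|\nabla u|^2\,u\cdot\phi\bigr)\,dx=0
\qquad\text{for all }\phi\in C_c^\infty(\Omega;\R^3).
\end{equation}

For nonconstant smooth boundary data on a ball, this equation has many
solutions. Bethuel, Brezis and Coron \cite{BBC} introduced relaxed energies
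whose minimizers solve \eqref{eq:harmonic}. With their help, Hardt, Lin and
Poon \cite{HLP} prescribed singularities of axially symmetric solutions, and
Rivi\`ere \cite{Riviere} found everywhere discontinuous solutions; see
\cite{Pakzad} for multiplicity in higher dimensions. Constant data are more
rigid. Smooth solutions are then constant \cite{KW,ChouZhu}, and if one
prescribes a dipole, minimizing sequences collapse to the constant map
\cite{BCL}. Rivi\`ere asked in \cite[p.~198]{Riviere} whether there is any
nonconstant weak solution in this case. Ziener \cite[Theorem~1.1]{Ziener}
recently showed that there is.

\begin{theorem}[Ziener]\label{thm:main}
Equation \eqref{eq:harmonic} on $B_2$ has a solution $u\in H^1(B_2;\Sph^2)$
such that $u-e_3\in H^1_0(B_2;\R^3)$ and $E(u)>0$.
\end{theorem}

Ziener minimizes the energy among maps that are equivariant under one
half-turn and carry four prescribed topological charges. Using the
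distributional Jacobian and a parity property of the degree, he shows that a
sequence of such maps needs energy at least $32\pi$ in order to collapse to a
constant. He then computes the energy of a family of competitors exactly, and
finds that it approaches $32\pi$ from below.

We keep his variational scheme but change the admissible class, using $n$
half-turns and prescribing no charges. In cylindrical coordinates
$x=(r\cos\theta,r\sin\theta,z)$, and for an integer $n\ge2$, let $G_n$ be the
dihedral group of the $2n$ rotations
\[
g:(r,\theta,z)\mapsto\Bigl(r,\ \sigma\theta+\frac{2\pi k}{n},\ \sigma z\Bigr),
\qquad \sigma=\pm1,\quad k=0,\dots,n-1.
\]
It acts on the target through the homomorphism
$g\mapsto R_g=\operatorname{diag}(\sigma,\sigma,1)\in\operatorname{SO}(3)$.
The elements with $\sigma=-1$ are the half-turns about the $n$ lines spanned by
\[
a_k=\Bigl(\cos\frac{\pi k}{n},\ \sin\frac{\pi k}{n},\ 0\Bigr),
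\qquad k=0,\dots,2n-1,
\]
and all of them act on the target by $R=\operatorname{diag}(-1,-1,1)$. We call
$f:B_2\to\R^3$ \emph{equivariant} if $f\circ g=R_gf$ almost everywhere for each
$g\in G_n$. The class $\Cl_n$ consists of the maps $v\in H^1(B_2;\Sph^2)$ such
that
\begin{equation}\label{eq:class}
\begin{aligned}
&v\text{ is equivariant and }v-e_3\in H^1_0(B_2;\R^3),\\
&v\text{ is locally Lipschitz in }B_1\text{ and }v(0)=-e_3.
\end{aligned}
\end{equation}

Every map in $\Cl_n$ equals $-e_3$ on $2n$ radii of $B_1$. In
Section~\ref{sec:lower} we deduce that collapsing to the constant $e_3$ costs
at least $8\pi n$. In Section~\ref{sec:competitor} we write down a map in
$\Cl_n$ with energy $O(n^{2/3})$. These two bounds have different orders of
growth, so their constants do not matter, and for large $n$ a minimizing
sequence cannot collapse. In Section~\ref{sec:main} we check that its weak
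limit solves \eqref{eq:harmonic}.

The new ingredients are the class $\Cl_n$ and the competitor of sublinear
energy. Lemma~\ref{lem:disk} is a form of \cite[Lemma~2.2]{Ziener}, and
Section~\ref{sec:main} adapts the first variation argument of
\cite[Section~4]{Ziener}. That argument rests on the divergence form of
\eqref{eq:harmonic}, see \cite{Chen,Shatah}, and on the averaging behind the
principle of symmetric criticality \cite{Palais}. We prove all of these steps,
using only basic facts about Sobolev spaces.

\section{Lower bound}\label{sec:lower}

\begin{lemma}\label{lem:disk}
Let $D=\{\xi\in\R^2:|\xi|<\delta\}$. If $w:D\to\Sph^2$ is Lipschitz,
$w(0)=-e_3$ and $w(-\xi)=Rw(\xi)$ on $D$, then
\[
E_D(w)\ge\frac4{\delta^2}\int_D(1+w_3)\,d\xi.
\]
\end{lemma}

\begin{proof}
Let $(s,\alpha)$ be polar coordinates on $D$. The components $w_1,w_2$ are odd,
so they have mean zero on each circle about the origin. By Wirtinger's
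inequality,
\[
\int_0^{2\pi}(1-w_3^2)\,d\alpha=\int_0^{2\pi}(w_1^2+w_2^2)\,d\alpha
\le\int_0^{2\pi}|\partial_\alpha w|^2\,d\alpha .
\]
Moreover, $\partial_sw\perp w$ and $|e_3-w_3w|^2=1-w_3^2$, so that
\[
2\,\partial_sw_3=2\,\partial_sw\cdot(e_3-w_3w)
\le s|\partial_sw|^2+\frac{1-w_3^2}{s}.
\]
As $w_3(0)=-1$, these two inequalities give, for $0<\tau<\delta$,
\[
2\int_0^{2\pi}\bigl(1+w_3(\tau,\alpha)\bigr)\,d\alpha
\le\int_0^\tau\!\!\int_0^{2\pi}
\Bigl(s|\partial_sw|^2+\frac{|\partial_\alpha w|^2}{s}\Bigr)d\alpha\,ds
\le E_D(w).
\]
The claim follows on integrating against $\tau\,d\tau$ over $(0,\delta)$.
\end{proof}

\begin{proposition}\label{prop:lower}
Fix $n\ge2$. Any sequence $(v_j)\subset\Cl_n$ converging to $e_3$ in $L^2(B_2)$
satisfies
\[
\liminf_{j\to\infty}E(v_j)\ge8\pi n.
\]
\end{proposition}

\begin{proof}
Choose $\delta>0$, depending on $n$, so small that the cylinders
\[
T_k=\bigl\{ta_k+\xi:\ \tfrac14<t<\tfrac34,\ \xi\perp a_k,\ |\xi|<\delta\bigr\},
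\qquad k=0,\dots,2n-1,
\]
are pairwise disjoint and compactly contained in $B_1$. Their union $T$ has
volume $n\pi\delta^2$.

Let $v\in\Cl_n$. Equivariance under the half-turn about $\R a_k$ says that
$v(ta_k-\xi)=Rv(ta_k+\xi)$ for $\xi\perp a_k$, and by continuity this holds at
every point of $B_1$. Taking $\xi=0$ gives $v(ta_k)\in\{e_3,-e_3\}$ for
$0\le t<1$. Since $v$ is continuous in $B_1$ and $v(0)=-e_3$, we obtain
\[
v(ta_k)=-e_3\qquad\text{for }0\le t<1.
\]
Thus Lemma~\ref{lem:disk} applies on every cross-section of every $T_k$.
Integrating in $t$ and summing over $k$, we find
\[
E(v)\ge\frac4{\delta^2}\int_T(1+v\cdot e_3)\,dx.
\]
For $v=v_j$ the right-hand side tends to $8|T|/\delta^2=8\pi n$.
\end{proof}

\section{Competitor}\label{sec:competitor}

\begin{proposition}\label{prop:competitor}
Define $F:\overline{B_2}\to\R^3$ by
\[
F(x)=\Bigl((2-|x|)\,\frac{r\sin n\theta}{n},\ \ (2-|x|)\,z,\ \ |x|-1\Bigr).
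\]
Then $v=F/|F|$ belongs to $\Cl_n$, and $E(v)\le Cn^{2/3}$ with $C$ independent
of $n$.
\end{proposition}

\begin{proof}
The function $n^{-1}r\sin n\theta$ is continuous, and off the $z$-axis its
gradient has squared length $n^{-2}\sin^2n\theta+\cos^2n\theta\le1$. Hence $F$
is Lipschitz, with $|\nabla F_1|,|\nabla F_2|\le(2-|x|)+|x|=2$ and
$|\nabla F_3|=1$. In particular $|\nabla F|\le3$.

Next we estimate $\int_{B_2}|F|^{-2}$. Outside $B_{3/2}$ we have
$|F|\ge F_3\ge\frac12$. Inside $B_{3/2}$ we have $2-|x|\ge\frac12$, and
therefore
\[
|F|^3\ge|F_1F_2F_3|\ge\frac1{4n}\,\bigl|(|x|-1)\,rz\sin n\theta\bigr|.
\]
In the spherical coordinates $r=\rho\cos\varphi$, $z=\rho\sin\varphi$, where
$dx=\rho^2\cos\varphi\,d\rho\,d\varphi\,d\theta$, this yields
\[
\int_{B_{3/2}}\frac{dx}{|F|^2}\le(4n)^{2/3}
\int_0^{3/2}\frac{\rho^{2/3}\,d\rho}{|\rho-1|^{2/3}}
\int_{-\pi/2}^{\pi/2}\frac{(\cos\varphi)^{1/3}\,d\varphi}{|\sin\varphi|^{2/3}}
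\int_0^{2\pi}\frac{d\theta}{|\sin n\theta|^{2/3}}.
\]
The three integrals on the right are finite because $2/3<1$, and by periodicity
the last one does not depend on $n$. So $\int_{B_2}|F|^{-2}\le C_0n^{2/3}$ for
an absolute constant $C_0$.

For $0<\eps<1$, the map $F/\max(|F|,\eps)$ is Lipschitz, equals $e_3$ on
$\partial B_2$, and has gradient bounded by $3/|F|$. These maps are thus bounded
in $H^1$. As $\eps\downarrow0$ they converge to $v$ away from the zeros
$a_0,\dots,a_{2n-1}$ of $F$, and hence weakly in $H^1$. Consequently
$v-e_3\in H^1_0(B_2;\R^3)$ and $E(v)\le9C_0n^{2/3}$.

Finally, each $g\in G_n$ preserves $|x|$ and multiplies both $r\sin n\theta$
and $z$ by its sign $\sigma$, so $v$ is equivariant. Since $F$ has no zero in
$B_1$ and $F(0)=-e_3$, the second line of \eqref{eq:class} holds as well.
\end{proof}

\begin{remark}
The competitor is cheap because it need not return to $e_3$ between
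neighboring radii. For large $n$ it is close to $-e_3$ on most of the
horizontal unit disk. A collapsing sequence, by contrast, pays for each of the
$2n$ radii separately.
\end{remark}

\section{Proof of the main result}\label{sec:main}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Proposition~\ref{prop:competitor} we may fix $n$ so large that
\[
m:=\inf_{v\in\Cl_n}E(v)<8\pi n.
\]
Take $v_j\in\Cl_n$ with $E(v_j)\to m$. Along a subsequence, $v_j$ converges to
some $u$ weakly in $H^1(B_2)$ and strongly in $L^2(B_2)$. The limit is
sphere-valued and equivariant, and $u-e_3\in H^1_0(B_2;\R^3)$. If $E(u)$ were
zero, then $u=e_3$, and Proposition~\ref{prop:lower} would give $m\ge8\pi n$.
Hence $E(u)>0$.

It remains to prove \eqref{eq:harmonic}. For $v\in H^1(B_2;\Sph^2)$ and
$\psi\in H^1_0(B_2;\R^3)$, set
\[
I(v,\psi)=\sum_{i=1}^3\int_{B_2}(v\times\partial_iv)\cdot\partial_i\psi\,dx.
\]
We first show that $I(u,\psi)=0$ when $\psi\in C_c^\infty(B_2;\R^3)$ is
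equivariant. For $v\in\Cl_n$ and $t\in\R$ we have $|v+t\,\psi\times v|\ge1$, and
\[
v^t:=\frac{v+t\,\psi\times v}{|v+t\,\psi\times v|}\in\Cl_n.
\]
Indeed, $v^t$ lies in $H^1$, is locally Lipschitz in $B_1$, and agrees with $v$
near $\partial B_2$. It is equivariant because rotations preserve the cross
product. Also $\psi(0)=R\psi(0)$ is parallel to $e_3$, so $v^t(0)=-e_3$. Now
$y\mapsto y/|y|$ is $1$-Lipschitz on $\{|y|\ge1\}$, and
$\partial_iv\cdot\partial_i(\psi\times v)=(v\times\partial_iv)\cdot\partial_i\psi$.
Therefore
\[
m\le E(v^t)\le E(v+t\,\psi\times v)=E(v)+2t\,I(v,\psi)+t^2E(\psi\times v).
\]
Put $v=v_j$ and let $j\to\infty$. The energies $E(\psi\times v_j)$ are bounded
by some $K$. Moreover $I(v_j,\psi)\to I(u,\psi)$, since $v_j$ converges strongly
and $\nabla v_j$ weakly in $L^2$. We obtain $0\le2t\,I(u,\psi)+Kt^2$ for all
$t\in\R$, which forces $I(u,\psi)=0$.

Now let $\psi\in C_c^\infty(B_2;\R^3)$ be arbitrary, and write
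$f^g=R_g^{-1}f\circ g$ for $g\in G_n$. Since $u^g=u$, and since $g$ and $R_g$
are rotations, $I(u,\psi^g)=I(u^g,\psi^g)=I(u,\psi)$. The average
$\bar\psi=\frac1{2n}\sum_{g\in G_n}\psi^g$ is equivariant, so
\[
I(u,\psi)=I(u,\bar\psi)=0.
\]
By density, $I(u,\psi)=0$ for every $\psi\in H^1_0(B_2;\R^3)$. Given
$\phi\in C_c^\infty(B_2;\R^3)$, we may thus take $\psi=u\times\phi$. From $|u|=1$
and $u\cdot\partial_iu=0$ we get
\[
(u\times\partial_iu)\cdot(u\times\partial_i\phi+\partial_iu\times\phi)
=\partial_iu\cdot\partial_i\phi-|\partial_iu|^2\,u\cdot\phi,
\]
so the identity $I(u,u\times\phi)=0$ is exactly \eqref{eq:harmonic}.
\end{proof}

\begin{remark}
If the cylinders in Proposition~\ref{prop:lower} are lengthened to cover almost
the whole of each radius, the bound $8\pi n$ improves to $16\pi n$. For $n=2$
this is the threshold $32\pi$ of \cite{Ziener}, and the competitors of
\cite[Proposition~3.1]{Ziener} belong to $\Cl_2$ after a rotation of the domain.
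The cross along which they concentrate is thus the case $n=2$ of the
configuration used here.
\end{remark}

\end{document}
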